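\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }%
               {\ \hfill\rule{0.5em}{0.5em}\medskip}

\newcommand{\defby}{\stackrel{{\scriptscriptstyle\text{def}}}{=}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\step}[1]{\par\smallskip\textsc{Step #1.}}

\begin{document}
\title{Pinning by a sparse potential on a rough path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A directed polymer is rewarded for meeting a fixed path $Y$ at a fixed set of
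times of positive density. Janvresse, de la Rue and Velenik proved that any
reward pins the polymer when $Y$ is constant. We prove this in dimension
$1+d$, $d=1,2$, for every path whose root mean square displacement in $n$
steps is at most $w(n)$, where $w(n)\ge\sqrt n$ is nondecreasing and
$\sum_n n/w(n)^{d+2}=\infty$. In dimension $1+1$, this test and the resulting
bound on the density of contacts are optimal, and the threshold lies at
$n^{2/3}(\log n)^{1/3}$. We also show that substrates up to this roughness pin
massless interfaces in dimension $2+1$.
\end{abstract}

\bigskip

Localization theorems for disordered systems usually concern almost every
sample of a given law. They are of little help when the disorder is itself
produced by another model, and only its rough geometric features are known.
One then needs a criterion that applies to each environment having these
features. In this paper we give such a criterion for pinning along a wandering
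defect.

The problem was raised by Janvresse, de la Rue and Velenik~\cite{JRV}. A
directed polymer in a random medium is expected to follow a favourable tube.
To model this, they proposed to reward the meetings of a random walk $X$ with
a given path $Y$, and asked for explicit conditions on $Y$ under which $X$ is
pinned. The paths of interest are superdiffusive: in dimension $1+1$, the tube
should move by about $n^{2/3}$ in $n$ steps~\cite{HH}. The main theorem
of~\cite{JRV} treats $Y\equiv0$, with rewards on an arbitrary set of positive
density. It gives pinning at every positive strength, in dimensions $1+1$,
$1+2$ and $2+1$.

The closest results we know of for a moving defect are almost sure ones, in
which $Y$ is a random walk. Pinning in dimension $1+1$ is attributed
in~\cite{JRV} to Ioffe and Louidor. Birkner and Sun~\cite{BS} proved that the
critical strength vanishes in dimensions $1+1$ and $1+2$ when $X$ and $Y$ are
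simple random walks. Later work on this model has concentrated on transient
walks; see Berger and Lacoin~\cite{BL} and the references there. For random
rewards on a straight line, see Alexander and Sidoravicius~\cite{AS}. Here
both the path and the set of rewards are deterministic, and the path may be
much rougher than the polymer.

As in~\cite{JRV}, dimension $d_1+d$ refers to a field indexed by
$\Lambda_N\defby\{1,\dots,N\}^{d_1}$, with $d$ components. We begin with
polymers, for which $d_1=1$ and $d\in\{1,2\}$. Let $\PP_0$ be the law of an
irreducible, aperiodic, symmetric random walk on $\ZZ^d$, started at $0$,
whose steps have finite variance. Given $Y:\NN\to\ZZ^d$,
$\omega\in\{0,1\}^\NN$ and $\eta\ge0$, set
\[
\cN\defby\sum_{i\in\Lambda_N}\omega_i\ind_{(X_i=Y_i)},\qquad
\PP_{N,\eta}(dX)\defby Z_{N,\eta}^{-1}\,e^{\eta\cN}\,\PP_0(dX).
\]
\emph{Pinning} means that $\liminf_N|\Lambda_N|^{-1}\EE_{N,\eta}[\cN]>0$.

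For interfaces, $d_1=2$ and $d=1$. The substrate is a function
$Y:\NN^2\to\RR$, and $\omega\in\{0,1\}^{\NN^2}$. Let $V$ be even, with
$0<c_-\le V''\le c_+<\infty$. Put $H(X)\defby\sum_{i\sim j}V(X_i-X_j)$, where
the sum is over the edges meeting $\Lambda_N$, and $X=0$ outside $\Lambda_N$.
The measure is now
\[
\PP_{N,\eta}(dX)\defby Z_{N,\eta}^{-1}\,e^{-H(X)}
\prod_{i\in\Lambda_N}\bigl(dX_i+\eta\,\omega_i\,\delta_{Y_i}(dX_i)\bigr),
\]
and $\cN$ and pinning are defined as before.

Throughout, $w$ is a nondecreasing function on $\NN$ with $w(n)\ge\sqrt n$.
Write $\|F\|^2\defby\limsup_N|\Lambda_N|^{-1}\sum_{i\in\Lambda_N}|F_i|^2$. We
say that $Y$ has \emph{roughness $w$} if
\[
\|Y_{\cdot+ne}-Y\|\le w(n)
\qquad\text{for all $n\ge1$ and all coordinate vectors $e$.}
\]
Our results are expressed in terms of
\[
S(n)\defby\sum_{t=1}^n\frac{t}{w(t)^{d+2}} .
\]
All constants may depend on the law of the walk, or on $V$.

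\begin{theorem}\label{thm_Main}
Assume that $S(\infty)=\infty$. In dimension $2+1$, assume moreover that
$w(n)=O(n^{2/3}(\log n)^{1/3})$. Let $0<\delta<1$ and $\eta>0$. There is
$\rho=\rho(w,\delta,\eta)>0$ such that, for every $Y$ of roughness $w$, all
$N>N_0(Y,w,\delta,\eta)$, and all $\omega$ with
$\sum_{i\in\Lambda_N}\omega_i\ge\delta|\Lambda_N|$,
\[
\EE_{N,\eta}[\cN]\ge\rho\,|\Lambda_N| .
\]
In dimensions $1+1$ and $1+2$, there is $A=A(w,\delta)$ such that, for
$\eta\le1$, one can take
\begin{equation}\label{rate}
\rho=\frac1{A\,w(n)^d}\qquad\text{for any $n$ with }\eta S(n)\ge A .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm_Converse}
In dimension $1+1$, assume that the steps of the walk have a finite
exponential moment. For every $w$, there are a constant $A$ and a path $Y$ of
roughness $Aw$ such that, with $\omega\equiv1$,
\[
\limsup_{N\to\infty}\frac1N\,\EE_{N,\eta}[\cN]\le\frac A{w(n)}
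\qquad\text{for all $\eta>0$ and $n$ with }\eta S(n)\le\frac1A .
\]
\end{theorem}

\begin{corollary}\label{cor_Main}
In the setting of Theorem~\ref{thm_Converse}, the following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_n n/w(n)^3=\infty$.
\item[(ii)] For every $Y$ of roughness $O(w)$, every $\eta>0$ and every
$\omega$, there is pinning if and only if
$\liminf_N N^{-1}\sum_{i\le N}\omega_i>0$.
\end{enumerate}
\end{corollary}

The theorem of~\cite{JRV} is the case $Y\equiv0$. In dimension $1+1$, a
roughness of order $n^{2/3}(\log n)^a$ guarantees pinning at all strengths
exactly when $a\le1/3$. The scale $n^{2/3}$ of the favourable tube is thus on
the pinning side, with only a logarithm to spare. By the ergodic theorem,
Theorem~\ref{thm_Main} applies to almost every path of a centred walk with
finite variance. In dimension $1+1$, it also applies to the integer part of
fractional Brownian motion of index at most $2/3$.

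The two theorems also identify the worst density of contacts as $\eta\to0$ in
dimension $1+1$. For roughness of order $n^\zeta$ with $1/2\le\zeta<2/3$, it
is of order $\eta^{\zeta/(2-3\zeta)}$. For $\zeta=2/3$, its logarithm is of
order $-1/\eta$.

Note that the corollary characterizes classes of paths. An individual path
that fails the test may still pin. In dimension $1+2$ we obtain the right
power but not the right logarithm: roughness $n^{1/2}(\log n)^a$ suffices for
$a\le1/4$, and an example at the end of the paper shows that it does not for
$a>1/2$. We prove no converse in dimension $2+1$.

Here is the heuristic behind the test. A tube of width $r=w(L)$ can follow $Y$
at speed $r/L$. A polymer spread over this tube gains $\eta r^{-d}$ per unit
time and pays $r^2/L^2$. The ratio of gain to cost is $\eta L^2/r^{d+2}$. At
the threshold this ratio is small on every scale, and the point is that the
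ratios of different scales can be added, like resistances in series. For the
converse, we build a path whose occupation measure is so even that no further
gain is available.

From~\cite{JRV} we take the reduction to the partition function and its
expansion over pinned sets. The lower bounds use the entropy method of Donsker
and Varadhan~\cite{DV}, in the form
\begin{equation}\label{entropy}
\log E_P[e^F]\ge E_Q[F]-\operatorname{Ent}(Q\,|\,P),
\end{equation}
where $\operatorname{Ent}$ is relative entropy. The upper bound uses a
discrete version of the forward--backward martingale decomposition of Lyons
and Zheng~\cite{LZ}.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm_Main}]
In this proof, $c$ and $C$ are positive constants depending only on $w$,
$\delta$ and the model. Terms $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$
and are uniform in $\omega$.

\step{1} It suffices to show that
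$\log(Z_{N,\eta}/Z_{N,0})\ge f|\Lambda_N|$ for $\eta\le1$ and large $N$, with
$f=f(w,\delta,\eta)>0$. Indeed, $\EE_{N,\eta}[\cN]$ is nondecreasing in
$\eta$. For polymers, $Z_{N,0}=1$ and
\begin{equation}\label{convex}
\log Z_{N,\eta}=\int_0^\eta\EE_{N,t}[\cN]\,dt\le\eta\,\EE_{N,\eta}[\cN].
\end{equation}
For interfaces, the density of $X_i$ given its neighbours under $\PP_{N,0}$ is
at most $C$, because $V''\le c_+$. Hence $\EE_{N,t}[\cN]\le Ct|\Lambda_N|$,
and for $0<\varepsilon<\eta$,
\[
\log\frac{Z_{N,\eta}}{Z_{N,0}}=\int_0^\eta\EE_{N,t}[\cN]\,\frac{dt}t
\le C\varepsilon|\Lambda_N|+\log(\eta/\varepsilon)\,\EE_{N,\eta}[\cN].
\]
We then choose $\varepsilon$ with $C\varepsilon\le f/2$.

\step{2} We construct a density that follows $Y$ on many scales at once. This
step is common to the three models.

\step{2.1} Fix integers $K_0\le K$ with $2^{K_0}\ge w(1)$. For
$K_0\le k\le K$, let
\[
r_k\defby2^k,\quad L_k\defby\max\{t:w(t)\le r_k\},\quad
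g_k\defby\frac{L_k^2}{r_k^{d+2}},\quad R\defby\sum_{k=K_0}^Kg_k .
\]
Note that $L_k\le r_k^2$. With $M\defby12/\sqrt\delta$, set
\[
\alpha_k\defby\frac{g_k}R,\qquad f_k\defby\sum_{l=k}^K\alpha_l,\qquad
a_k\defby\alpha_kf_k^2,\qquad s_k\defby\frac{Mr_k}{\sqrt{f_k}} .
\]
Then $f_{K_0}=1$, $s_k\le2^{k-l}s_l$ for $k\le l$, and
\begin{equation}\label{series}
\sum_k\alpha_k^2\,r_k^d\,\frac{r_k^2}{L_k^2}=\frac1R .
\end{equation}
Group the indices into the blocks $\{k:2^{-b-1}<f_k\le2^{-b}\}$,
$b=0,1,\dots$, and let $k^*$ be the largest index in the block of $k$.

Let $\cC$ be the set of configurations
$\xi=(y,\gamma^{K_0},\dots,\gamma^K)$ of points of $\RR^d$ such that
\begin{equation}\label{defC}
\sum_k\alpha_k\frac{|\gamma^k-y|^2}{r_k^2}\le\frac{M^2}6
\qquad\text{and}\qquad|\gamma^k-y|\le s_{k^*}\ \text{ for all }k .
\end{equation}
This set is convex and contains $0$. With
$\phi(x)\defby\exp(-\sqrt{1+|x|^2})$, we attach to $\xi$ the functions
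\[
\phi_k(x)\defby\phi\Bigl(\frac{x-\gamma^k}{s_k}\Bigr),\qquad
u\defby\sum_ka_k\phi_k .
\]
The mass $m\defby\int u$ does not depend on $\xi$, and $m\le Cr_K^d$.

\step{2.2} We claim that, for all $\xi\in\cC$ and all numbers $b_k\ge0$,
\begin{gather}
u(x)\ge c\qquad\text{if }|x-y|\le r_{K_0},\label{gain}\\
\int\frac1u\Bigl(\sum_ka_kb_k\phi_k\Bigr)^2
\le C\sum_k\alpha_k^2\,r_k^d\,b_k^2 .\label{cost}
\end{gather}
Call $l$ \emph{close} if $|\gamma^l-y|\le s_l$. By~\eqref{defC}, the sum of
$\alpha_l/f_l$ over the other indices is at most $1/6$. Those indices
therefore contribute at most $f_j^3/6$ to $\sum_{l\ge j}a_l$. Since
$\sum_{l\ge j}a_l\ge\int_0^{f_j}t^2\,dt$, we obtain
\begin{equation}\label{close}
\sum_{l\ge j,\ l\text{ close}}a_l\ge f_j^3/6\qquad\text{for every }j.
\end{equation}
Taking $j=K_0$ gives~\eqref{gain}, as $|x-\gamma^l|\le2s_l$ when $l$ is close.

If $l\ge k^*$ is close, then $|\gamma^l-\gamma^k|\le2s_l$. As $\log\phi$ is
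$1$-Lipschitz and radially decreasing, $\phi_l\ge e^{-2}\phi_k$ everywhere.
So~\eqref{close} with $j=k^*$ gives $u\ge cf_k^3\phi_k$ for every $k$. For
$k\le l$, the geometric mean of two such bounds yields
\[
\int\frac{\phi_k\phi_l}u\le\frac C{(f_kf_l)^{3/2}}\int\sqrt{\phi_k}
\le C\,2^{-(l-k)/2}\,\frac{(s_ks_l)^{d/2}}{(f_kf_l)^{3/2}} .
\]
The left side of~\eqref{cost} is thus at most
\[
C\sum_k\frac{a_k^2b_k^2s_k^d}{f_k^3}
=CM^d\sum_k\alpha_k^2r_k^db_k^2\,f_k^{1-d/2},
\]
and~\eqref{cost} follows because $d\le2$.

\step{2.3} Let $\bar Y^L_i$ be the average of $Y$ over
$i+\{0,\dots,L-1\}^{d_1}$. By the triangle inequality and telescoping,
\begin{equation}\label{smooth}
\|\bar Y^L-Y\|\le2w(L),\qquad\|\bar Y^L_{\cdot+e}-\bar Y^L\|\le w(L)/L .
\end{equation}
Let us first deduce that
\begin{equation}\label{sublinear}
\sum_{i\in\Lambda_N}|Y_i|^2=o(N^2|\Lambda_N|).
\end{equation}
Since $S(\infty)=\infty$, we can make $\varepsilon=w(L)/L$ arbitrarily small.
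Let $z_N$ be the mean of $\bar Y^L$ on $\Lambda_N$. By the Poincar\'e
inequality, the root mean square of $\bar Y^L-z_N$ on $\Lambda_N$ is at most
$C\varepsilon N$ for large $N$. Hence
$|z_N-z_{\lceil N/2\rceil}|\le C\varepsilon N$, and by iteration
$|z_N|\le C\varepsilon N+O(1)$. This proves~\eqref{sublinear}.

Consider now the configurations
$\bar\xi_i\defby(Y_i,\bar Y_i^{L_{K_0}},\dots,\bar Y_i^{L_K})$.
By~\eqref{smooth} and Markov's inequality, the sites at which
$\bar\xi_i\notin\cC$ have upper density at most
\[
\frac{24}{M^2}+\frac4{M^2}\sum_k4^{k-k^*}f_{k^*}
\le\frac{24}{M^2}+\frac4{M^2}\cdot\frac43\cdot2<\frac\delta4 .
\]
Choose $\chi:\ZZ^{d_1}\to[0,1]$ with increments at most $C/N$, vanishing
outside $\Lambda_N$ and on its inner boundary, and equal to $1$ on all but
$\delta|\Lambda_N|/4$ sites of $\Lambda_N$. Let $\cG$ be the set of sites with
$\chi_i=1$ and $\bar\xi_i\in\cC$. For large $N$,
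\begin{equation}\label{good}
|\{i\in\cG:\omega_i=1\}|\ge\delta|\Lambda_N|/2 .
\end{equation}

Define $\xi_i=(y_i,\gamma_i^{K_0},\dots,\gamma_i^K)$ to be $\bar\xi_i$ on
$\cG$, zero outside $\Lambda_N$, and discrete harmonic on
$\Lambda_N\setminus\cG$. Since $\cC$ is convex, $\xi_i\in\cC$ at \emph{every}
site. Moreover, $\gamma^k$ has Dirichlet energy at most that of
$\chi\bar Y^{L_k}$, which takes the same values on $\cG$ and outside
$\Lambda_N$. By~\eqref{smooth} and~\eqref{sublinear}, for large $N$,
\begin{equation}\label{energy}
\sum_{i\sim j}|\gamma_i^k-\gamma_j^k|^2\le C|\Lambda_N|\,r_k^2/L_k^2 .
\end{equation}

\step{3} We treat polymers by comparison with Brownian motion.

\step{3.1} Write $p_n(z)\defby\PP_0(X_n=z)$. There is $c_0>0$ such that
\begin{equation}\label{gauss}
p_n(z)\ge c_0n^{-d/2}e^{-|z|^2/(c_0n)}
\qquad\text{if }n\ge1/c_0\text{ and }|z|\le c_0n .
\end{equation}
This is the usual chaining bound. Cut the $n$ steps into
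$q=\max(1,\lceil|z|^2/n\rceil)$ nearly equal pieces, which are long when $c_0$
is small. Require the $j$-th piece to end within $\sqrt{n/q}$ of $jz/q$, and
the last one at $z$. By the local limit theorem, this has probability at least
$c^qn^{-d/2}$.

Put $Y_0\defby0$. We select a set $\Omega\subset\{i\in\cG:\omega_i=1\}$, with
$|\Omega|\ge cN$, such that~\eqref{gauss} applies to $n=i'-i$ and
$z=Y_{i'}-Y_i$ for all $i<i'$ in $\Omega\cup\{0\}$. Fix $\ell\ge1/c_0$ with
$w(\ell)\le c_0\delta\ell/9$. Then
$\sum_{j\le N}|Y_{j+\ell}-Y_j|\le c_0\delta\ell N/8$ for large $N$.

Call $i$ \emph{steep} if $|Y_{i+q\ell}-Y_i|>c_0q\ell$ for some $q\ge1$ with
$i+q\ell\le N$. Scanning each residue class modulo $\ell$ from the left, we
cover the steep times by disjoint progressions
$\{i,i+\ell,\dots,i+(q-1)\ell\}$ on which the average of $|Y_{j+\ell}-Y_j|$
exceeds $c_0\ell$. So there are at most $\delta N/8$ steep times.
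By~\eqref{sublinear}, only $o(N)$ times $i\le N$ satisfy $i<\ell$ or
$|Y_i|>c_0i$. Remove all these times from the set in~\eqref{good}, and let
$\Omega$ be the largest residue class of what remains. Then
$|\Omega|\ge\delta N/(4\ell)$, and $\Omega$ has the required property.

\step{3.2} Let $B$ be a Brownian motion in $\RR^d$, started at $0$, with
variance $\sigma^2\defby c_0/6$ per coordinate and unit time. Let
\[
\tau_i\defby\int_i^{i+1/2}\ind_{(|B_t-Y_i|\le1)}\,dt .
\]
For $n$ and $z$ as above, the transition density of $B$, over a time in
$[n/2,3n/2]$ and a displacement within distance $2$ of $z$, is at most
$Cn^{-d/2}e^{-|z|^2/(6\sigma^2n)}\le Cp_n(z)$. By the Markov property,
\[
E\prod_{i\in\cA}\tau_i\le C^{|\cA|}\,\PP_0(X=Y\text{ on }\cA)
\qquad\text{for all }\cA\subset\Omega .
\]
Take $\kappa=c\eta$ with $c$ small. Since
$e^{\kappa\tau_i}\le1+2\kappa\tau_i$, expanding the products gives
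\begin{equation}\label{compare}
E\exp\Bigl(\kappa\sum_{i\in\Omega}\tau_i\Bigr)
\le\sum_{\cA\subset\Omega}(e^\eta-1)^{|\cA|}\,\PP_0(X=Y\text{ on }\cA)
\le Z_{N,\eta}.
\end{equation}

\step{3.3} Let $\xi(t)$ equal $\xi_i$ on $[i,i+1/2]$ and be affine on
$[i+1/2,i+1]$. It stays in $\cC$. The corresponding function $u_t$ satisfies
\[
\partial_tu_t=-\operatorname{div}J_t,\qquad
J_t\defby\sum_ka_k\dot\gamma^k(t)\,\phi_k .
\]
Let $Q$ be the law of the diffusion on $[1/2,N+1]$ with initial density
$u_{1/2}/m$, the same variance as $B$, and drift
$v_t\defby(J_t+\tfrac12\sigma^2\nabla u_t)/u_t$. This drift is bounded and
Lipschitz in space, and $u_t/m$ solves the associated Fokker--Planck equation.
Thus $u_t/m$ is the density of the diffusion at time $t$. By~\eqref{gain},
$E_Q[\tau_i]\ge c/m$ for $i\in\Omega$.

The initial density does not depend on $N$, and contributes $O(1)$ to the
entropy of $Q$ with respect to the law of $B$. By Girsanov's formula, the rest
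of this entropy is
\[
\frac1{2\sigma^2m}\iint|v_t|^2u_t\,dx\,dt
\le\frac Cm\sum_k\alpha_k^2r_k^d\int\bigl(|\dot\gamma^k|^2+r_k^{-2}\bigr)\,dt
\le\frac{CN}{mR}.
\]
We used~\eqref{cost} with $b_k=|\dot\gamma^k|+1/r_k$, and
then~\eqref{energy}, $L_k\le r_k^2$ and~\eqref{series}. Now~\eqref{entropy}
and~\eqref{compare} give
\begin{equation}\label{polymer}
\log Z_{N,\eta}\ge\frac Nm\Bigl(c\eta-\frac CR\Bigr)-O(1).
\end{equation}

Take $K_0=\lceil\log_2w(1)\rceil$ and $K=\lceil\log_2w(n)\rceil$. The terms of
$S(n)$ with $r_k/2<w(t)\le r_k$ add up to at most $2^{d+2}g_k$, so
$R\ge2^{-d-2}S(n)$. Also $m\le Cw(n)^d$. If $\eta S(n)\ge A$ with $A$ large,
then~\eqref{polymer} gives $\log Z_{N,\eta}\ge c\eta N/w(n)^d$ for large $N$.
With~\eqref{convex}, this proves~\eqref{rate}, and the theorem for polymers.

\step{4} We turn to interfaces. Take $K$ large and
$K_0=\lceil\log_2K\rceil$, so that $r_{K_0}\ge K$. The assumption on $w$,
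together with $w(L_k+1)>r_k$ and $L_k\le4^k$, gives $g_k\ge c/k$. Hence
$R\to\infty$ as $K\to\infty$. We apply~\eqref{entropy} with $Q$ the law of a
sum $\psi+h$ of two independent fields.

\step{4.1} For $t>0$, let $\nu_t$ be the probability measure proportional to
$\exp(-H(\psi)-t\sum_i\psi_i^2)\,d\psi$. It is invariant under
$\psi\mapsto-\psi$. The Brascamp--Lieb inequality~\cite{BrLi} bounds its
covariance matrix by $(-c_-\Delta+2t)^{-1}$, where $\Delta$ is the Dirichlet
Laplacian of $\Lambda_N$. Therefore
\begin{equation}\label{variance}
\nu_t(\psi_i^2)\le C\log(2+1/t),\qquad
\nu_t\bigl((\psi_i-\psi_j)^2\bigr)\le C\quad\text{for }i\sim j .
\end{equation}
Let $\psi$ have law $\nu_\theta$, with $\theta\defby r_K^{-2}$.

Let $U$ be uniform on $(0,1)$, and let $q_i$ be the $U$-quantile of the
density $u/m$ attached to $\xi_i$. When the configuration moves affinely from
$\xi_i$ to $\xi_j$ in unit time, the quantile moves with velocity $J_t/u_t$,
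in the notation of Step~3.3. By~\eqref{cost},
\[
E(q_i-q_j)^2\le\frac1m\int_0^1\!\!\int\frac{J_t^2}{u_t}\,dx\,dt
\le\frac Cm\sum_k\alpha_k^2r_k|\gamma_i^k-\gamma_j^k|^2 .
\]
Set $h=q$ on $\Lambda_N$ and $h=0$ elsewhere. Outside $\Lambda_N$, all the
$q_i$ equal one square integrable variable, whose law does not depend on $N$.
So~\eqref{energy} and~\eqref{series} give
\begin{equation}\label{shift}
\mathcal E\defby\sum_{i\sim j}E(h_i-h_j)^2\le\frac{C|\Lambda_N|}{mR}+O(N).
\end{equation}
As $V'$ is odd, $E[H(\psi+h)-H(\psi)]\le c_+\mathcal E/2$. The logarithm of
the ratio of the normalizing constants of $\PP_{N,0}$ and $\nu_\theta$ is
$\int_0^\theta\sum_i\nu_t(\psi_i^2)\,dt$. Conditioning on $h$, and using the
convexity of relative entropy and~\eqref{variance}, we get
\begin{equation}\label{entinterface}
\operatorname{Ent}(Q\,|\,\PP_{N,0})\le CKr_K^{-2}|\Lambda_N|+C\mathcal E .
\end{equation}

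\step{4.2} Let $\Omega$ be the larger of the two parity classes of the set
in~\eqref{good}. Let $\pi_i(X)$ be the density at $Y_i$ of the law of $X_i$
given its neighbours, under $\PP_{N,0}$. No two sites of $\Omega$ are
adjacent, so
\[
Z_{N,\eta}/Z_{N,0}\ge\EE_{N,0}\prod_{i\in\Omega}(1+\eta\pi_i).
\]
Let $i\in\Omega$. By~\eqref{variance}, there is a constant $C_0$ such that,
for large $K$, the event
\[
|\psi_i|\le r_{K_0}-1,\qquad\max_{j\sim i}|\psi_j-\psi_i|\le C_0
\]
has probability at least $1/2$. Given such a $\psi$, \eqref{gain} shows that
$|\psi_i+h_i-Y_i|\le1$ with probability at least $c/m$. If also
$|h_j-h_i|\le1$ for all $j\sim i$, then the four neighbouring heights are
within $C_0+2$ of $Y_i$, and so $\pi_i\ge c$. By Markov's inequality,
\[
E_Q\sum_{i\in\Omega}\log(1+\eta\pi_i)\ge c\eta|\Lambda_N|/m-C\mathcal E .
\]
Combining this with~\eqref{entropy}, \eqref{shift}, \eqref{entinterface} and
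$m\le Cr_K$, we find
\[
\log\frac{Z_{N,\eta}}{Z_{N,0}}
\ge\frac{|\Lambda_N|}m\Bigl(c\eta-\frac CR-\frac{CK}{r_K}\Bigr)-O(N).
\]
The bracket is positive for large $K$, and Step~1 applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Converse}]
We start afresh with the notation. Constants depend only on $w$ and the walk.

\step{1} Fix an even integer $\beta$ so large that
$b\defby36\beta^2(1+\log\beta)$ satisfies $2b\le\beta^{5/2}$. For $k\ge0$, let
$r_k\defby\beta^k$. Let $\ell_k$ be the largest $t$ with $w(t)\le r_k$, or $1$
if there is none. Set
\[
L_k\defby\max_{j\le k}\beta^{5(k-j)/4}\ell_j,\qquad g_k\defby L_k^2/r_k^3 .
\]
Then $L_{k+1}^2\ge2bL_k^2$. If $K$ is the least index with $r_K\ge w(n)$, then
\begin{equation}\label{Rbound}
R\defby\sum_{k<K}g_k\le C\sum_{j<K}\frac{\ell_j^2}{r_j^3}\le CS(n).
\end{equation}
The first inequality holds because
$g_k\le\sum_{j\le k}\beta^{-(k-j)/2}\ell_j^2/r_j^3$. For the second, write
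$\ell_j^2\le1+2\sum_{t:w(t)\le r_j}t$ and sum first over $j$.

The path will be built on the hat functions
$h_k(z)\defby r_k^{-2}(r_k-|z|)_+$, $z\in\ZZ$. They satisfy
$h_0=\ind_{\{0\}}$ and the standard refinement identity
\begin{equation}\label{refine}
h_{k+1}=\sum_{|j|<\beta}p_j\,h_k(\cdot-jr_k),\qquad
p_j\defby\frac{\beta-|j|}{\beta^2}.
\end{equation}
Indeed, the two sides agree on $r_k\ZZ$ and are affine in between.

\step{2} We construct the path on each interval $I=(2^q,2^{q+1}]$ with
$2^q\ge L_0$.

\step{2.1} An \emph{itinerary of level $k$} is a finite partition of $I$ into
intervals, called \emph{stays}, each carrying a site of $r_k\ZZ$. Consecutive
sites differ by at most $r_k$, and the first and last sites are $0$. The
\emph{entry point} of a stay is the midpoint of its site and the previous
site, or $0$ for the first stay. The \emph{exit point} is defined in the same
way from the next site.

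At the largest level $k$ with $L_k\le|I|$, we take a single stay at $0$. We
then pass from level $k+1$ to level $k$ as follows. Consider a stay of
duration $T$ and site $x$, with entry and exit points $x^-$ and $x^+$. These
belong to $x+\{0,\pm\beta r_k/2\}\subset r_k\ZZ$. Cut the stay into
$\nu\defby\lceil T/L_k\rceil$ equal intervals, called \emph{tours}. During a
tour, the site moves by steps of size $r_k$, first down to $x-(\beta-1)r_k$,
then up to $x+(\beta-1)r_k$, and then down to $x^+$. The first tour starts
from $x^-$, and the others from $x^+$. Each site $x+jr_k$ with $|j|<\beta$ is
visited one, two or three times in a tour, and these visits share equally the
time $p_jT/\nu$. These visits are the stays of level $k$.

Let $y_k(t)$ be the site of level $k$ at time $t$. It is defined for $t>t_k$,
where $t_k$ is the least power of $2$ that is at least $L_k$. For $k\le l$, we
have $|y_k-y_l|\le r_l-r_k$. Each tour above lasts at most $L_k$, and
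by~\eqref{refine},
\begin{equation}\label{cancel}
\int_{\text{tour}}\bigl(h_k(\cdot-y_k(t))-h_{k+1}(\cdot-y_{k+1}(t))\bigr)\,dt=0 .
\end{equation}
Put $y_0=0$ up to time $t_0$, and define $Y_i\defby y_0(i-U_i)$, where the
$U_i$ are independent and uniform on $[0,1]$. We shall see that almost every
realization has the required properties.

\step{2.2} We check the roughness. Let $\Sigma_k$ be the sum of the inverse
durations of the stays of level $k$ in $I$. The stay of duration $T$
considered above contributes at most
\[
\frac{9\nu^2}T\sum_{|j|<\beta}\frac1{p_j}
\le b\Bigl(\frac1T+\frac T{L_k^2}\Bigr)
\]
to $\Sigma_k$. Hence $\Sigma_k\le b(\Sigma_{k+1}+|I|/L_k^2)$. At the top
level, $\Sigma_k=1/|I|\le|I|/L_k^2$. Downward induction gives
$\Sigma_k\le2b|I|/L_k^2$ at every level.

Let $\Gamma_k$ be the continuous function that goes affinely from the entry
point to the exit point during each stay of level $k$. Then
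$|y_0-\Gamma_k|\le2r_k$ and
$\int_I\dot\Gamma_k^2\le r_k^2\Sigma_k\le C|I|r_k^2/L_k^2$. For $i>t_k+1$,
\[
|Y_{i+n}-Y_i|\le4r_k+\int_{i-1}^{i+n}|\dot\Gamma_k| .
\]
By the Cauchy--Schwarz inequality, $\|Y_{\cdot+n}-Y\|\le Cr_k(1+n/L_k)$. For
the least $k$ with $r_k\ge w(n)$, we have $n\le L_k$ and $r_k\le\beta w(n)$.
So $Y$ has roughness $Cw$, for every value of the $U_i$.

\step{3} Fix $n$, and let $K$ and $R$ be as in~\eqref{Rbound}. If $K=0$, then
$w(n)=1$ and there is nothing to prove. So we assume $K\ge1$, which gives
$R\ge1$. For $k\le K$, set $\mu_i^k\defby0$ if $i\le t_K$, and otherwise
\[
\mu_i^k(z)\defby\int_{i-1}^ih_k(z-y_k(t))\,dt .
\]
For $i>t_K$, $\mu_i^0$ is the law of $Y_i$, while $\mu_i^K\le1/r_K$. We
compare the two through
\[
G_i^k\defby\sum_{j\le i}(\mu_j^k-\mu_j^{k+1}),\qquad
G_i\defby\sum_{k<K}G_i^k .
\]
Write $\nabla G(z)\defby G(z+1)-G(z)$. We claim that there is a probability
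measure $\pi$ on $\ZZ$, independent of $i$, such that
\begin{equation}\label{gradient}
|\nabla G_i|^2\le CR\;\pi*\mu_i^0 .
\end{equation}

Let $i>t_K$. In the passage from level $k+1$ to level $k$, let $(\tau,\tau']$
be the tour containing $i$, and let $x$ be the value of $y_{k+1}$ on it.
By~\eqref{cancel}, only the times in $(\tau,i]$ contribute to $G_i^k$. So
$G_i^k$ is bounded uniformly in $i$ and vanishes for $|z-x|\ge r_{k+1}$, and
\[
|\nabla G_i^k|\le2(i-\tau)r_k^{-2}\le2L_kr_k^{-2}\min(1,i-\tau).
\]
During this tour, $|y_0-x|\le r_{k+1}$. The function
$m_k(z)\defby\sum_{|v|\le2r_{k+1}}\mu_i^0(z+v)$ is therefore at least
$\min(1,i-\tau)$ on the support of $\nabla G_i^k$. This gives
$|\nabla G_i^k|\le2L_kr_k^{-2}m_k$. Since $m_l\le1$,
\[
|\nabla G_i|^2\le8\sum_{k\le l<K}\frac{L_kL_l}{r_k^2r_l^2}\,m_k .
\]
The right side is a combination of translates of $\mu_i^0$. Its coefficients
do not depend on $i$, and their sum is at most
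\[
C\sum_{k\le l<K}\frac{L_kL_l}{r_kr_l^2}
=C\sum_{k\le l<K}\beta^{-(l-k)/2}\sqrt{g_kg_l}\le CR .
\]
This proves~\eqref{gradient}.

\step{4} We now bound the partition function averaged over the $U_i$.

\step{4.1} Replace each $\mu_i^k$ and $G_i$ by the sum of its translates by
$4r_K\ZZ$. Each $G_i$ was supported in an interval of length $2r_K$,
so~\eqref{gradient} remains true. So do the bounds $\mu_i^0\le1$ and
$\mu_i^K\le1/r_K$. Let $E$ refer to the walk on $\ZZ/4r_K\ZZ$ with a uniform
starting point. Its law is stationary, reversible and invariant under
translations. For $\lambda>0$, let
\[
\cZ\defby E\exp\Bigl(\lambda\sum_{i=1}^N\mu_i^0(X_i)\Bigr).
\]
We show that, if $\lambda R$ is less than a small constant, then
\begin{equation}\label{annealed}
\log\cZ\le4\lambda N/r_K+O(1).
\end{equation}

Let $P$ be the transition operator of the walk, and consider
\[
M\defby\sum_{i=1}^N\bigl(G_i(X_{i+1})-PG_i(X_i)\bigr),\qquad
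\hat M\defby\sum_{i=1}^N\bigl(G_i(X_i)-PG_i(X_{i+1})\bigr).
\]
These are sums of martingale differences, for the walk and for its time
reversal respectively. Summation by parts gives
\[
\hat M-M=\sum_{i=1}^N(1+P)(\mu_i^0-\mu_i^K)(X_i)-(1+P)G_N(X_{N+1}).
\]
Thus $\sum_i\mu_i^0(X_i)\le\hat M-M+2N/r_K+O(1)$, and
\begin{equation}\label{CS}
\cZ\le e^{2\lambda N/r_K+O(1)}
\bigl(Ee^{2\lambda\hat M}\bigr)^{1/2}\bigl(Ee^{-2\lambda M}\bigr)^{1/2}.
\end{equation}

\step{4.2} Let $\xi$ be a step of the walk, and let
$D\defby G_i(z+\xi)-G_i(z)$. We have
$D^2\le|\xi|\sum_{|v|\le|\xi|}|\nabla G_i(z+v)|^2$. Also $|D|\le CR|\xi|$,
by~\eqref{gradient} and $R\ge1$. When $\lambda R$ is small, the exponential
moment of $\xi$ and~\eqref{gradient} give
\[
\log Ee^{\pm4\lambda(D-ED)}\le8\lambda^2E\bigl[D^2e^{4\lambda|D|}\bigr]
\le C\lambda^2R\;\pi'*\mu_i^0(z)\le W_i(z).
\]
Here $\pi'$ is another probability measure independent of $i$, and
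$W_i\defby\lambda\,\pi'*\mu_i^0$. It follows that
$E\exp(-4\lambda M-\sum_iW_i(X_i))\le1$. By the Cauchy--Schwarz inequality,
\[
Ee^{-2\lambda M}\le\Bigl(E\exp\sum_{i=1}^NW_i(X_i)\Bigr)^{1/2}\le\cZ^{1/2}.
\]
The last step uses Jensen's inequality for $\pi'$ and translation invariance.

The same argument applies to the reversed walk, with $W_i(X_{i+1})$ in place
of $W_i(X_i)$. By stationarity, it gives $Ee^{2\lambda\hat M}\le\cZ^{1/2}$.
So~\eqref{CS} becomes $\cZ\le e^{2\lambda N/r_K+O(1)}\cZ^{1/2}$, which
is~\eqref{annealed}.

\step{4.3} Take $\lambda=e^\eta-1$. By~\eqref{Rbound} and $S(n)\ge S(1)$,
$\lambda R$ is small and $\lambda\le2\eta$ as soon as $\eta S(n)\le c$. Since
the $Y_i$ are independent, the mean of $Z_{N,\eta}$ over the $U_i$ is at most
$4r_Ke^{\eta t_K}\cZ$. By~\eqref{annealed}, Markov's inequality and the
Borel--Cantelli lemma, almost surely
\[
\limsup_{N\to\infty}N^{-1}\log Z_{N,\eta}\le8\eta/w(n)
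\]
for all $n$ and all rational $\eta$ with $\eta S(n)\le c$. Fix such a
realization. For arbitrary $\eta$ with $3\eta S(n)\le c$, choose a rational
$\eta'\in[2\eta,3\eta]$. By convexity,
$\eta\,\EE_{N,\eta}[\cN]\le\log Z_{N,\eta'}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_Main}]
Condition (i) is unchanged when $w$ is multiplied by a constant. Under (i),
Theorem~\ref{thm_Main} gives pinning whenever $\omega$ has positive lower
density. That density is necessary because $\cN\le\sum_{i\le N}\omega_i$. If
(i) fails, take $\eta\le1/(AS(\infty))$ in Theorem~\ref{thm_Converse} and let
$n\to\infty$. The density of contacts vanishes although $\omega\equiv1$, so
(ii) fails.
\end{proof}

We end with the example announced in dimension $1+2$. Let $a>1/2$, and put
$\kappa_n=(\log(n+2))^a$ for $n\ge0$ and $\kappa_n=0$ for $n<0$. Let
$(\xi_j)_{j\in\ZZ}$ be independent standard Gaussian vectors in $\RR^2$. Let
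$Y_i$ be the coordinatewise integer part of
$\sum_j(\kappa_{i-j}-\kappa_{-j})\xi_j$. Before rounding, the increments over
$n$ steps are stationary and ergodic, with variance per coordinate
$\sum_j(\kappa_{j+n}-\kappa_j)^2\le Cn\kappa_n^2$. So $Y$ almost surely has
roughness $C\sqrt n\,\kappa_n$.

Given $(\xi_j)_{j\le i}$, the conditional variance at time $i+n$ is
$\sum_{0\le j<n}\kappa_j^2\ge cn\kappa_n^2$. Hence $Y_{i+n}$ takes any given
value with conditional probability at most $C/(n\kappa_n^2)$. These bounds
have a finite sum $s$. The expansion over pinned sets shows that the mean of
$Z_{N,\eta}$ is at most $\sum_{k\ge0}((e^\eta-1)s)^k$. For small $\eta$, the
nondecreasing sequence $Z_{N,\eta}$ is therefore almost surely bounded. By
convexity, there is no pinning at any smaller strength.

\end{document}
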